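# The prequantization embedding: a general formula, higher gerbes, and uniqueness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rogers embedded the Lie 2-algebra of observables of a 2-plectic manifold into the Lie 2-algebra of an exact Courant algebroid. Miti and Zambon extended this to closed forms of every degree. We prove the embedding theorem for every dg Lie algebra with a split anchor, by the single formula $\log(e^\beta e^v)$. This covers non-exact Courant algebroids, higher Dirac structures and nonabelian flat forms. For closed forms of every degree, we identify the higher Courant algebra and the embedding in terms of infinitesimal symmetries of higher gerbes. We also prove that, in every dimension where the form can be nonzero, the embedding is the only nonzero natural $L_\infty$-morphism.

## 1. Introduction

A closed $(n+1)$-form $\omega$ on a manifold $M$, with $n\ge1$, determines two Lie $n$-algebras. They are the algebra of observables [R2, FRS] and the higher Courant algebra [RW, Z], with underlying complexes

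$$\mathcal O(M,\omega):\quad \Omega^0\to\dots\to\Omega^{n-2}\to\{(X,\alpha)\in\mathfrak X\oplus\Omega^{n-1}: d\alpha=-\iota_X\omega\},$$

$$\mathcal S(M,\omega):\quad \Omega^0\to\dots\to\Omega^{n-2}\to\mathfrak X\oplus\Omega^{n-1}.$$

### Previous results

For $n=2$, Rogers [R1, Theorem 7.1 and Proposition 7.7] constructed an $L_\infty$-embedding $\mathcal O\to\mathcal S$. Its image consists of the sections that preserve the splitting of the Courant algebroid.

Ritter and Sämann [RS] stated the extension to all $n$. Miti and Zambon [MZ] proved it, with explicit formulas involving Bernoulli numbers. Fiorenza and Miti [FMi] recently derived the morphism from homotopy fibres. These results all concern one closed real form, and hence exact algebroids.

Fiorenza, Rogers and Schreiber [FRS] identified $\mathcal O$ with the infinitesimal symmetries of a higher gerbe with connection. They identified $\mathcal S$ and the embedding in the same terms for $n=2$; see also [C]. Bunk, Müller, Nuiten and Szabo [BMNS, §6] constructed a projection from $\mathcal S$ to the Atiyah algebra of the gerbe. They conjectured that, for every $n$, the algebra $\mathcal S$ controls the symmetries of an $(n-1)$-gerbe that preserve an $(n-1)$-form connection.

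### New results

* **Theorem A (§3)** proves Rogers' theorem, including the description of the image, for every dg Lie algebra with an anchor and a linear splitting. It does not assume exactness, an abelian kernel, or an isotropic splitting. The brackets of the observables and the embedding are both given in closed form. Geometric cases are worked out in §4.
* **Theorem B (§5)** gives, for every $n$, an explicit quasi-isomorphism from $\mathcal S(M,\omega)$ to the symmetry algebra of a gerbe with $(n-1)$-form connection. Under it, the embedding and the projection to the Atiyah algebra become the maps that forget connection data. This proves the conjectured description in the Čech–Deligne model of the symmetry algebras, the model in which [FRS] proved the case $n=2$. We do not treat the derived-stack construction of those algebras in [BMNS].
* **Theorem C (§6)** shows that if $\dim M>n$, the only natural $L_\infty$-morphisms $\mathcal O(M,\omega)\to\mathcal S(M,\omega)$ are zero and the embedding. This is equality, not merely equality up to homotopy, and the dimension bound is sharp. I know of no earlier uniqueness result.

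The method is to write Getzler's derived brackets [G] as a gauge equation and then change exponential coordinates. This view of derived brackets comes from Fiorenza–Manetti [FMa] and Bandiera [Ban].

## 2. Conventions and derived brackets

Vector spaces are real and cohomologically graded. An $L_\infty$-algebra $V$ has graded symmetric brackets $m_k:S^kV\to V$ of degree $1$. Thus a Lie $n$-algebra lives in degrees $-n,\dots,-1$. A dg Lie algebra (dgla) gives an $L_\infty$-algebra on its shift, with $m_1=d$ and $m_2(x,y)=(-1)^{|x|}[x,y]$, where $|x|$ is the unshifted degree.

A *function on $V$ with values in $W$* is an element of $\prod_{k\ge0}\operatorname{Hom}(S^kV,W)$. We call $k$ the arity. Linear operators on $W$ act by postcomposition. A product or Lie bracket on $W$ induces one on functions by convolution:

$$(fg)(x_1,\dots,x_k)=\sum_{I\sqcup J=\{1,\dots,k\}}\pm f(x_I)\,g(x_J),$$

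with Koszul signs. The *tautological function* $x$ is the identity of $V$, placed in arity one. Every series below is finite in each arity.

Put $Q=\sum m_k$, and let $\widehat Q$ be the corresponding coderivation of $SV$. Then $\delta f=(-1)^{|f|}f\circ\widehat Q$ is a derivation of degree one. It kills constants, commutes in the graded sense with postcomposition, and satisfies $\delta x=Q$. The $L_\infty$ relations say that $\delta^2x=0$.

An $L_\infty$-morphism $V\to V'$ is a $V'$-valued function $F$ of degree zero, without constant term, such that

$$\delta F=Q'(F).$$

Here $Q'(F)$ denotes precomposition with the coalgebra map defined by $F$. In any formula for $Q'$, this replaces the tautological function by $F$.

Let $\mathfrak g$ be a dgla. We compute with functions valued in its enveloping algebra. For a $\mathfrak g$-valued function $w$ of degree zero without constant term, put

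$$T_w=\frac{\operatorname{ad}_w}{1-e^{-\operatorname{ad}_w}}=1+\tfrac12\operatorname{ad}_w+\tfrac1{12}\operatorname{ad}_w^2+\cdots .$$

For a graded derivation $\partial$ we have the standard identities

$$e^{-w}\partial e^w=T_w^{-1}\partial w,\qquad(\partial e^w)e^{-w}=T_{-w}^{-1}\partial w,\qquad e^{\operatorname{ad}_w}=1+T_{-w}^{-1}\operatorname{ad}_w.\tag{1}$$

Let $D$ equal $d$ on $\mathfrak g^{-1}$ and zero in other degrees. Let $a$ be the tautological function on $\mathfrak g^{<0}$, and define

$$Q=da-T_aDa.\tag{2}$$

Thus $m_1=d-D$ and, for $k\ge1$,

$$m_{k+1}(a_0,\dots,a_k)=-\frac{B_k}{k!}\sum_{\sigma}\pm[\dots[Da_{\sigma(0)},a_{\sigma(1)}],\dots,a_{\sigma(k)}],$$

where the $B_k$ are the Bernoulli numbers, with $B_1=-\frac12$. These are Getzler's brackets, with signs chosen to agree with [R1]. Because signs vary in the literature, we include a proof of the $L_\infty$ relations.

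**Lemma 1.** *Formula (2) defines an $L_\infty$-algebra $\mathcal S(\mathfrak g)$ on $\mathfrak g^{<0}$. Put $\nabla=d-\delta$. A degree-zero function $F:V\to\mathcal S(\mathfrak g)$ without constant term is an $L_\infty$-morphism if and only if*

$$e^{-F}\nabla e^F=DF.\tag{3}$$

*Proof.* By (1), equation (3) is equivalent to $\delta F=dF-T_FDF$, which is the morphism equation. In particular, (2) says that $\nabla e^a=e^aDa$.

Apply $\nabla$ again. Since $\nabla^2=\delta^2$ is a derivation and $dD=0$, we get

$$T_a^{-1}\delta^2a=\tfrac12[Da,Da]-\delta Da.$$

The left side takes values in $\mathfrak g^{<0}$ and the right side in $\mathfrak g^0$. Both therefore vanish, and $\delta^2a=0$. ∎

## 3. The general embedding theorem

Let $\mathfrak g$ be any dgla. The space $E=\mathfrak g^{-1}$ carries the Dorfman bracket $u\circ u'=[du,u']$.

An *anchor* is a linear map $\rho:E\to\mathfrak h$ to a Lie algebra such that

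$$\rho(u\circ u')=[\rho u,\rho u'],\qquad \rho(d\mathfrak g^{-2})=0.$$

We extend $\rho$ by zero to the other degrees. A *splitting* is any linear map $s:\mathfrak h\to E$ with $\rho s=\mathrm{id}$. Following [R1], the elements that preserve the splitting are

$$E^s=\{u\in E:\ u\circ sY=s[\rho u,Y]\ \text{ for all }Y\in\mathfrak h\}.$$

Put $\mathcal O=E^s\oplus\mathfrak g^{\le-2}$. Decompose its tautological function as

$$x=v+\beta,\qquad v=s\rho x,$$

so that $\beta$ takes values in $\ker\rho$. Let $q$ be the arity-two function $q(x_1,x_2)=s[\rho x_1,\rho x_2]$. Define the *curvature series*

$$R=T_{-v}^{-1}(dv+q)-dv=\sum_{k\ge2}\Big(\frac{\operatorname{ad}_v^{k-1}dv}{k!}+\frac{\operatorname{ad}_v^{k-2}q}{(k-1)!}\Big).\tag{4}$$

Its arity-$k$ term $R_k$ depends only on the anchors of its arguments. The first term is the ordinary curvature of the splitting:

$$R_2(X,Y)=s[X,Y]-\tfrac12(sX\circ sY-sY\circ sX).$$

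**Theorem A.** *The space $E^s\oplus\mathfrak g^{\le-2}$ is an $L_\infty$-subalgebra $\mathcal S(\mathfrak g)^s$ of $\mathcal S(\mathfrak g)$. The formula*

$$Q_{\mathcal O}=q+d\beta-T_\beta(D\beta-R)\tag{5}$$

*defines an $L_\infty$-structure on $\mathcal O$. The Baker–Campbell–Hausdorff series*

$$\Phi=\log(e^\beta e^v)=x-\tfrac12[v,\beta]+\cdots\tag{6}$$

*is an $L_\infty$-embedding $\mathcal O\to\mathcal S(\mathfrak g)$ and an isomorphism onto $\mathcal S(\mathfrak g)^s$.*

Formula (5) uses only the bracket of $\mathfrak h$, the curvature, and derived brackets and commutators inside $\ker\rho$. The action of $s(\mathfrak h)$ on $\ker\rho$, which in geometric examples consists of Lie derivatives and contractions, has disappeared.

*Proof.* An element $u$ lies in $E^s$ exactly when $\operatorname{ad}_{du}$ preserves $s(\mathfrak h)$. Since $d(u\circ u')=[du,du']$ and $d^2=0$, the space $E^s$ is closed under $\circ$ and contains $d\mathfrak g^{-2}$. The only brackets of $\mathcal S(\mathfrak g)$ with values in degree $-1$ are $m_1$ on $\mathfrak g^{-2}$ and $m_2(u,u')=\frac12(u\circ u'-u'\circ u)$. This proves the first claim.

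The linear part of $\Phi$ is $x$, and its other terms take values in $\mathfrak g^{\le-2}$. So $\Phi$ defines an automorphism of the coalgebra $S\mathcal O$, and

$$D\Phi=Dx,\qquad s\rho\,\Phi=v.$$

There is therefore a unique $L_\infty$-structure on $\mathcal O$ for which $\Phi$ is an isomorphism onto $\mathcal S(\mathfrak g)^s$. Let $\delta$ be its derivation. We must show that $\delta x$ is given by (5).

Apply $s\rho$ to $\delta\Phi=Q(\Phi)$. By the two anchor axioms,

$$\delta v=\tfrac12s\rho[Dx,x]=q.$$

The definition of $E^s$ gives $[Dx,v]=2q$. Hence, by (1),

$$e^{\operatorname{ad}_v}Dx=Dx-2T_{-v}^{-1}q.$$

Now insert $e^\Phi=e^\beta e^v$ in (3) and conjugate by $e^v$:

$$e^{-\beta}\nabla e^\beta+(\nabla e^v)e^{-v}=e^{\operatorname{ad}_v}Dx.$$

By (1) and $Dx=dv+D\beta$, this reads

$$T_\beta^{-1}(d\beta-\delta\beta)+T_{-v}^{-1}(dv-q)=dv+D\beta-2T_{-v}^{-1}q.$$

Thus $T_\beta^{-1}(d\beta-\delta\beta)=D\beta-R$. Solving for $\delta\beta$ and adding $\delta v=q$ gives (5). ∎

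## 4. Geometric cases

For a Lie algebra $\mathfrak h$, let $\mathfrak c(\mathfrak h)$ be the dgla consisting of elements $\iota_X$ of degree $-1$ and $\mathcal L_X$ of degree $0$, for $X\in\mathfrak h$, with

$$d_0\iota_X=\mathcal L_X,\qquad[\iota_X,\iota_Y]=0,\qquad[\mathcal L_X,\iota_Y]=\iota_{[X,Y]},\qquad[\mathcal L_X,\mathcal L_Y]=\mathcal L_{[X,Y]}.$$

### 4.1. Nonabelian flat forms

Let $\mathfrak a$ be a finite-dimensional dgla concentrated in negative degrees. Let

$$\mathfrak g=\mathfrak c(\mathfrak X)\ltimes(\Omega(M)\otimes\mathfrak a),$$

with its usual differential $d_0$. Choose $\omega\in(\Omega(M)\otimes\mathfrak a)^1$ with $d_0\omega+\frac12[\omega,\omega]=0$, and give $\mathfrak g$ the differential $d=d_0+[\omega,\cdot\,]$. Such algebras underlie Baraglia's closed form Leibniz algebroids [Bar].

Take $\rho(\iota_X+\alpha)=X$ and $sX=\iota_X$. Then

$$(\iota_X+\alpha)\circ\iota_Y=\iota_{[X,Y]}-\iota_Y(\iota_X\omega+d\alpha).$$

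Every component of $\iota_X\omega+d\alpha$ has positive form degree. So $E^s$ is defined by Hamilton's equation $d\alpha=-\iota_X\omega$. In terms of functions on $\mathcal O$, this says $D\beta=\operatorname{ad}_v\omega$.

Put $\ell=d_0v$. Then

$$dv=\ell-\operatorname{ad}_v\omega,\qquad[v,\ell]=-2q,\qquad[v,q]=0.\tag{7}$$

Substituting in (4) gives $R=-\sum_{k\ge2}\operatorname{ad}_v^k\omega/k!$, that is,

$$R_k(X_1,\dots,X_k)=-(-1)^{k(k+1)/2}\,\iota_{X_k}\cdots\iota_{X_1}\omega.\tag{8}$$

Theorem A therefore embeds into $\mathcal S(\mathfrak g)$ the algebra of observables with structure

$$Q_{\mathcal O}=q+d\beta-T_\beta\,(e^{\operatorname{ad}_v}-1)\,\omega.$$

For example, let $\mathfrak a$ be free on one generator of degree $-3$. Then $\omega$ is a pair of forms $(G_4,G_7)$ with $dG_4=0$ and $dG_7=-\frac12G_4\wedge G_4$, as in eleven-dimensional supergravity. In this case $E=\Gamma(TM\oplus\Lambda^2T^*M\oplus\Lambda^5T^*M)$.

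### 4.2. Closed forms

Take $\mathfrak a=\mathbb R[n]$, so that a $j$-form has degree $j-n$. Then $\mathcal S(\mathfrak g)=\mathcal S(M,\omega)$. Zambon [Z] uses a larger dgla with the same negative part; see [FMi].

The forms are now an abelian ideal, so (5) becomes $q+(d-D)\beta+R$. By (8), these are exactly the brackets of $\mathcal O(M,\omega)$ in [R2, FRS]. All terms of (6) containing $\beta$ twice vanish, leaving

$$\Phi=v+T_{-v}\beta=v+\sum_{k\ge0}\frac{B_k}{k!}\operatorname{ad}_v^k\beta.\tag{9}$$

This recovers the embedding theorem of [MZ]. For $n=2$ the only nonlinear term is Rogers' homotopy $-\frac12(\iota_{X_1}\alpha_2-\iota_{X_2}\alpha_1)$.

### 4.3. Arbitrary Courant algebroids

Every Courant algebroid $C$ comes from a dgla with $\mathfrak g^{-2}=C^\infty(M)$, $\mathfrak g^{-1}=\Gamma(C)$ and nothing in lower degrees [Roy]. The bracket on $\mathfrak g^{-1}$ is the pairing, and $\circ$ is the Dorfman bracket. The algebra $\mathcal S(\mathfrak g)$ is the Roytenberg–Weinstein Lie 2-algebra.

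Theorem A applies to $\mathfrak h=\rho(\Gamma(C))$ and any splitting. If the anchor has constant rank, we may choose $s$ to be an isotropic bundle map [CSX]. Write $u_i=sX_i+\beta_i\in E^s$, and let $[\,,]_C$ be the skew Courant bracket. For isotropic $s$, formulas (5) and (6) give $m_2(u,f)=0$ and

$$m_2(u_1,u_2)=s[X_1,X_2]+R_2(X_1,X_2)+[\beta_1,\beta_2]_C,$$

$$m_3(u_1,u_2,u_3)=-\langle R_2(X_1,X_2),sX_3\rangle-\sum_{\rm cyc}\Big\langle\tfrac12R_2(X_1,X_2)+\tfrac16[\beta_1,\beta_2]_C,\ \beta_3\Big\rangle,$$

$$\Phi_2(u_1,u_2)=-\tfrac12\big(\langle sX_1,\beta_2\rangle-\langle sX_2,\beta_1\rangle\big).$$

If $C$ is exact, then $[\beta_1,\beta_2]_C$ and the cyclic sum vanish, and these are Rogers' formulas.

### 4.4. Higher Dirac structures

Let $L\subset TM\oplus\Lambda^nT^*M$ be an isotropic involutive subbundle [Z], not necessarily regular. Write its sections as $\sigma=X_\sigma-\xi_\sigma$. They form a Lie algebra, and

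$$\iota_{X_\sigma}\xi_\tau+\iota_{X_\tau}\xi_\sigma=0,\qquad\xi_{[\sigma,\tau]}=\mathcal L_{X_\sigma}\xi_\tau-\iota_{X_\tau}d\xi_\sigma.\tag{10}$$

On $\mathfrak g_L=\mathfrak c(\Gamma L)\ltimes\Omega(M)[n]$, extend the de Rham differential by

$$d\iota_\sigma=\mathcal L_\sigma+\xi_\sigma,\qquad d\mathcal L_\sigma=-d\xi_\sigma.$$

Clearly $d^2=0$. The Leibniz rule on $(\iota_\sigma,\iota_\tau)$ and on $(\mathcal L_\sigma,\iota_\tau)$ amounts to the two identities (10). On $(\mathcal L_\sigma,\mathcal L_\tau)$ it is the exterior derivative of the second identity. On pairs containing a form it is Cartan calculus. So $\mathfrak g_L$ is a dgla, with $E=\Gamma(L\oplus\Lambda^{n-1}T^*M)$.

Take $\rho(\iota_\sigma+\alpha)=\sigma$ and $s\sigma=\iota_\sigma$. The *Hamiltonian pairs* are the elements $u=\iota_\sigma+\alpha$ with $\sigma=X_\sigma+d\alpha$, or equivalently $du=\mathcal L_\sigma$. They lie in $E^s$, include $d\mathfrak g_L^{-2}$, and are closed under $\circ$. Together with $\mathfrak g_L^{\le-2}$ they thus form a subalgebra of $\mathcal S(\mathfrak g_L)^s$, and hence, through $\Phi$, of $\mathcal O$.

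On Hamiltonian pairs, (4) and (10) give

$$R_k=-(-1)^{k(k+1)/2}\,\iota_{X_k}\cdots\iota_{X_3}\{\alpha_1,\alpha_2\},\qquad\{\alpha_1,\alpha_2\}=\iota_{X_1}d\alpha_2.$$

This subalgebra is Zambon's Lie $n$-algebra of observables of $L$, with the Hamiltonian vector field retained as part of the data. Formula (9) embeds it in $\mathcal S(\mathfrak g_L)$. When $L$ is the graph of a closed form, we recover §4.2.

## 5. Symmetries of higher gerbes

We return to a closed $(n+1)$-form $\omega$. Fix a good cover of $M$, and let $K$ be its total Čech–de Rham complex. In Čech degree $i$, the differential is $d_K=\check\delta+(-1)^id$, and we let $\iota_X$ act with the sign $(-1)^i$. Cartan's relations then hold on $K$, and $\Omega(M)\subset K$.

An $(n-1)$-gerbe with connection and curvature $\omega$ is given by a Čech–Deligne cocycle. Taking logarithms of its transition functions gives $A\in K^n$ with

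$$d_KA=\omega+z,$$

where $z$ is a Čech $(n+1)$-cochain of constants. We use only this equation, so integrality of $\omega$ plays no role.

For $0\le p\le n$, let $K_p$ be the quotient of $K$ by the forms of degree greater than $p$. The infinitesimal symmetries of the gerbe with its $p$-form connection are modelled, as in [FRS], by the dgla

$$\mathfrak{sym}_p:\quad K_p^0\to\dots\to K_p^{n-2}\to\{(X,\theta)\in\mathfrak X\oplus K_p^{n-1}:\ \mathcal L_XA=d_K\theta\text{ in }K_p\}.$$

Its bracket is that of a semidirect product: vector fields act on the abelian algebra $K_p$ by Lie derivatives.

We also define algebras that use no cover. Put $\mathcal S_n=\mathcal O(M,\omega)$. For $p<n$, put

$$\mathcal S_p=\mathfrak X[1]\oplus(\Omega/\Omega^{>p})[n],$$

with tautological function $v+\gamma$, and define

$$Q_p=q+d\gamma+[\ell,\gamma]+\kappa\pmod{\Omega^{>p}},\qquad\kappa=(e^{-\operatorname{ad}_v}-1)\omega.\tag{11}$$

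Here $q$ and $\ell$ are as in §4.1, and $\kappa(X_1,\dots,X_k)=\iota_{X_1}\cdots\iota_{X_k}\omega$.

In particular, $\mathcal S_0$ is the Atiyah Lie $n$-algebra. It consists of vector fields and functions, with the usual bracket and action, and an $(n+1)$-ary bracket given by $\omega$.

**Theorem B.** *Each $\mathcal S_p$ is an $L_\infty$-algebra. If $v+b$ is the tautological function on $\mathcal S(M,\omega)$, then $G=v+T_v^{-1}b$ is an $L_\infty$-isomorphism $\mathcal S(M,\omega)\to\mathcal S_{n-1}$. There is a strictly commutative diagram of $L_\infty$-morphisms*

$$\begin{array}{ccccccc}
\mathcal O(M,\omega)&\xrightarrow{\ G\circ\Phi\ }&\mathcal S_{n-1}&\to&\cdots&\to&\mathcal S_0\\
\downarrow&&\downarrow&&&&\downarrow\\
\mathfrak{sym}_n&\longrightarrow&\mathfrak{sym}_{n-1}&\to&\cdots&\to&\mathfrak{sym}_0 ,
\end{array}$$

*in which the unlabelled horizontal maps discard forms of top degree. The vertical maps are the quasi-isomorphisms*

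$$\Theta_p=v+(1-e^{-\operatorname{ad}_v})A-\gamma,\tag{12}$$

*where $\gamma=e^{-\operatorname{ad}_v}\beta$ when $p=n$.*

The equivalences in the first and last columns are known from [FRS] and [BMNS], respectively. The Courant column and the commutativity of the diagram are new for $n\ge3$.

*Proof.* **Step 1: the top row.** On $\mathcal S(M,\omega)$ we have $\delta v=q$, and the relations (7) hold. By (1),

$$e^{-v}(d_0-\delta)e^v=T_v^{-1}(\ell-q)=\ell.\tag{13}$$

Since $e^{-v}[\omega,e^v]=\kappa$, it follows that $e^{-v}\nabla e^v=\ell+\kappa$.

Put $\gamma=T_v^{-1}b$ and $\mathbb D=d_0-\delta+\operatorname{ad}_\ell$. The forms are an abelian ideal, so $e^{v+b}=e^ve^\gamma$. The left side of (3), for $F=v+b$, is therefore

$$e^{-\operatorname{ad}_\gamma}(\ell+\kappa)+\nabla\gamma=\ell+\kappa+\mathbb D\gamma.$$

The right side is $\ell+\eta$. Here $\eta$ is the arity-one function with $\eta(\iota_X+\alpha)=\iota_X\omega+d\alpha\in\Omega^n$ in degree $-1$, and zero in lower degrees. Thus

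$$\mathbb D\gamma+\kappa=\eta.\tag{14}$$

Modulo $\Omega^{\ge n}$, equation (14) and $\delta v=q$ say that $\delta G=Q_{n-1}(G)$. The linear part of $G$ is the identity. Hence $Q_{n-1}$ is an $L_\infty$-structure and $G$ is an isomorphism.

Both $d$ and Lie derivatives preserve $\Omega^{>p}$, so each $\mathcal S_p$ with $p<n$ is a strict quotient of $\mathcal S_{n-1}$. Finally, (9) gives

$$G\circ\Phi=v+T_v^{-1}T_{-v}\beta=v+e^{-\operatorname{ad}_v}\beta.$$

The function $\eta$ vanishes on $\mathcal O(M,\omega)$. So on every $\mathcal S_p$, including $p=n$, we have $\mathbb D\gamma=-\kappa$ in $K_p$.

**Step 2: the vertical maps are morphisms.** Work in the dgla $\mathfrak c(\mathfrak X)\ltimes K[n]$, where $d_0=d_K$ on $K$. By (13),

$$\mathbb D=e^{-\operatorname{ad}_v}(d_0-\delta)e^{\operatorname{ad}_v}.$$

Regard $A$ as a constant function of degree zero. Contractions kill $z$, so

$$\mathbb DA=\omega+z+[\ell,A],\qquad\mathbb D(e^{-\operatorname{ad}_v}A)=\omega+\kappa+z.$$

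Consequently $\theta=(1-e^{-\operatorname{ad}_v})A-\gamma$ satisfies

$$\mathbb D\theta=[\ell,A]\quad\text{in }K_p.\tag{15}$$

The function $\theta$ takes values in $K_p^{\le n-1}$, and $[\ell,A]$ takes values in $K_p^n$. The $K_p^n$-component of (15) says that $d_K\theta(u)=\mathcal L_XA$ for every $u$ of degree $-1$ with vector field $X$. So $\Theta_p$ takes values in $\mathfrak{sym}_p$.

The remaining components say that

$$\delta\theta=(d_K\theta)^{\le n-1}+[\ell,\theta].$$

Together with $\delta v=q$, this is the morphism equation for $\mathfrak{sym}_p$. The diagram commutes because all vertical maps are given by the same formula (12).

**Step 3: they are quasi-isomorphisms.** The linear part of $\Theta_p$ is

$$(X,\gamma)\mapsto(X,\iota_XA-\gamma).$$

By partitions of unity, the inclusions $\Omega\to K$ and $\Omega/\Omega^{>p}\to K_p$ are quasi-isomorphisms. Write $\tau$ for the truncation that keeps degrees below $n-1$ and the cocycles in degree $n-1$.

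For $p<n$, both complexes surject onto $\mathfrak X$. On the kernels, the map is minus the inclusion $\Omega/\Omega^{>p}\to\tau K_p$, which is a quasi-isomorphism.

For $p=n$, the equation $\mathcal L_XA=d_K\theta$ implies $\iota_X\omega=d_K(\theta-\iota_XA)$. So $\iota_X\omega$ is exact on $M$, and both complexes surject onto the Hamiltonian vector fields. On the kernels, the map is minus the quasi-isomorphism $\tau\Omega\to\tau K$.

In both cases the five lemma finishes the proof. ∎

Write $\Pi:\mathcal S(M,\omega)\to\mathcal S_0$ for the resulting projection to the Atiyah algebra.

## 6. Uniqueness

Fix $n\ge1$ and a dimension $N$. Consider families of multilinear maps $\Psi^\omega_k$, given for every $N$-manifold and every closed $(n+1)$-form $\omega$ on it, degenerate or not. Call such a family *natural* if:

1. it commutes with pullback along open embeddings;
2. its values depend smoothly on parameters whenever $\omega$ and the arguments do.

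We do not assume that the maps are differential operators or that they are polynomial in $\omega$. The morphisms $\Phi$ and $\Pi$ are natural, since they are built from contractions.

**Theorem C.** *Let $N>n$.*

*(a) The only natural $L_\infty$-morphisms $\mathcal O(M,\omega)\to\mathcal S(M,\omega)$ are $0$ and $\Phi$.*

*(b) The only natural $L_\infty$-morphism $\mathcal S(M,\omega)\to\mathcal S_0$ whose linear part is the projection is $\Pi$.*

The proof uses a scaling argument of the kind in [KMS], and a vanishing lemma in the spirit of the stable classification of natural operators on vector fields [Mar]. We prove both.

**Lemma 2.** *Let $W_N$ be the Lie algebra of polynomial vector fields on $\mathbb R^N$, and let $1\le n<N$. An $n$-linear form $\lambda$ on $W_N$ that is invariant under all $Z\in W_N$ with $Z(0)=0$ is zero.*

*Proof.* We use induction on $n$. Suppose that $\lambda(X_1,\dots,X_n)\ne0$ for some monomial vector fields $X_i$. Since $N>n$, there is a coordinate $y$ such that no $X_i$ is a multiple of $\partial_y$. Invariance under $y\partial_y$ shows that the sum of the $y$-degrees of the $X_i$ is zero. So all the $X_i$ lie in the algebra $W_{N-1}$ of the other coordinates.

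Invariance under $Z=yX_1$, applied to $(\partial_y,X_2,\dots,X_n)$, gives

$$\lambda(X_1,\dots,X_n)=\sum_{j=2}^n\lambda(\partial_y,X_2,\dots,y[X_1,X_j],\dots,X_n).$$

For $n=1$ the sum is empty. For $n>1$, each form

$$(Y_2,\dots,Y_n)\mapsto\lambda(\partial_y,Y_2,\dots,yY_j,\dots,Y_n)$$

on $W_{N-1}$ satisfies the hypothesis of the lemma, and so vanishes by induction. Either case gives a contradiction. ∎

Write the tautological function of either $\mathcal O(M,\omega)$ or $\mathcal S(M,\omega)$ as $v+\sum_j\beta^{(j)}$, where $\beta^{(j)}$ is the $j$-form component.

**Lemma 3.** *Let $N>n$. Every natural degree-zero function $\Psi$ without constant term, defined on $\mathcal O(M,\omega)$ or on $\mathcal S(M,\omega)$ and valued in $\mathcal S(M,\omega)$, has the form*

$$\Psi=\mu v+\sum_{k=1}^n\ \sum_{j=k-1}^{n-1}c_{k,j}\operatorname{ad}_v^{k-1}\beta^{(j)},$$

*with real constants independent of $(M,\omega)$.*

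*Proof.* By naturality it suffices to compute at $0\in\mathbb R^N$. Take arguments $x_i=(X_i,\beta_i)$ of degrees $-r_i$, for $1\le i\le k$. Thus $\beta_i\in\Omega^{n-r_i}$, and $X_i=0$ unless $r_i=1$. The form part of $\Psi_k(x_1,\dots,x_k)$ has form degree $n-\sum r_i$.

For a tensor field $P$, let $P^{[t]}$ be obtained by replacing each coefficient function $f(y)$ with $f(ty)$. Consider the smooth family

$$\omega(\epsilon,t)=\epsilon t\,\omega^{[t]},\qquad x_i(\epsilon,t)=(X_i^{[t]},\epsilon\beta_i^{[t]}).$$

The form $\omega(\epsilon,t)$ is closed, and the family preserves Hamilton's equation. Let $F(\epsilon,t)$ be the form part of $\Psi_k$ on these data, evaluated at the origin. It is smooth in $(\epsilon,t)$.

Let $h_t(y)=ty$, with $t>0$. Then $\omega(t^n,t)=h_t^*\omega$ and $x_i(t^n,t)=t^{r_i}h_t^*x_i$. Naturality gives

$$F(t^n,t)=t^nF(1,1).$$

The same argument, applied to the data $\omega=0$ and $(X_i,0)$, gives $F(0,t)=t^nF(0,1)$. Subtract, divide by $t^n$, and let $t\to0$:

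$$F(1,1)=F(0,1)+\partial_\epsilon F(0,0).\tag{16}$$

*The first term vanishes.* It can be nonzero only if all $r_i=1$ and $k\le n$. Evaluate the form part of $\Psi^0_k(X_1,\dots,X_k)$ on $n-k$ further vector fields, at the origin. This defines an $n$-linear form $\lambda$ that is invariant under diffeomorphisms fixing the origin. In particular,

$$\lambda(X_1^{[t]},\dots,X_n^{[t]})=t^n\lambda(X_1,\dots,X_n).$$

If some $X_i$ has zero $n$-jet at the origin, then $X_i^{[t]}$ is $t^{n+1}$ times a smooth family. The left side is then $O(t^{n+1})$, so $\lambda(X_1,\dots,X_n)=0$. Thus $\lambda$ depends only on $n$-jets.

Differentiating along flows of compactly supported vector fields that vanish at the origin shows that $\lambda$ satisfies the hypothesis of Lemma 2. Hence $\lambda=0$ and $F(0,1)=0$.

*The second term is a contraction.* At $t=0$ the form $\omega(\epsilon,t)$ vanishes and the arguments have constant coefficients. By multilinearity,

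$$\partial_\epsilon F(0,0)=\sum_i\Psi_k^0\big(X_1(0),\dots,\beta_i(0),\dots,X_k(0)\big)^{\rm form}(0).$$

With $V=\mathbb R^N$, each summand is given by a $GL(V)$-equivariant map

$$\Lambda^{k-1}V\otimes\Lambda^jV^*\to\Lambda^{j-k+1}V^*.$$

By Pieri's rule, such a map is a multiple of contraction. Graded symmetry now gives the stated formula for the form part.

A vector part occurs only for $k=r_1=1$. Its value $Y(\epsilon,t)$ at the origin satisfies $Y(t^n,t)=Y(1,1)$, so $Y(1,1)=Y(0,0)$. This is a $GL(V)$-equivariant linear function of $X_1(0)$, and hence equals $\mu X_1(0)$. ∎

*Proof of Theorem C.* (a) Write $\Psi$ as in Lemma 3. Since $\Psi_1$ is a chain map, all the $c_{1,j}$ equal one constant $c$.

On $\mathbb R^N$ take

$$\omega=dy_1\wedge\dots\wedge dy_{n+1},\qquad X_1=\partial_1,\qquad X_2=y_1\partial_2.$$

Both vector fields preserve $\omega$, so they extend to Hamiltonian pairs $u_i=(X_i,\alpha_i)$. The morphism equation in arity two is

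$$\Psi_1m_2(u_1,u_2)-m_2(\Psi_1u_1,\Psi_1u_2)=m_1\Psi_2(u_1,u_2).$$

Its vector part gives $\mu=\mu^2$. The form part of $\Psi_1u_1\circ\Psi_1u_2$ is

$$\mu c\,\mathcal L_{X_1}\alpha_2-\mu\,\iota_{X_2}(c\,d\alpha_1+\mu\,\iota_{X_1}\omega)\equiv(2\mu c-\mu^2)\,\iota_{X_2}\iota_{X_1}\omega$$

modulo exact forms. So the arity-two equation implies that $(c-2\mu c+\mu^2)\,\iota_{X_2}\iota_{X_1}\omega$ is closed. But

$$\iota_{X_2}\iota_{X_1}\omega=y_1\,dy_3\wedge\dots\wedge dy_{n+1}$$

is not closed. Therefore $c=\mu\in\{0,1\}$, and the morphisms $\Psi$ and $\mu\Phi$ have the same linear part.

Suppose they agree in arities below $k$, where $k\ge2$. Their difference in arity $k$ is

$$\Delta=\sum_jc_j\operatorname{ad}_v^{k-1}\beta^{(j)}.$$

Subtracting the two morphism equations shows that $\Delta$ is a chain map for the unary brackets.

Take $\omega=0$ and $k-1\le j\le n-1$. Evaluate $\Delta$ on the $k-1$ vector fields $y_N\partial_1,\partial_2,\dots,\partial_{k-1}$ and the form $dy_1\wedge\dots\wedge dy_j$. All these arguments are killed by $m_1$, so the result must be too. The result is a nonzero multiple of

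$$c_j\,y_N\,dy_k\wedge\dots\wedge dy_j.$$

This has form degree at most $n-2$, where $m_1=d$. Since $N>j$, it is closed only if $c_j=0$. Thus $\Delta=0$, and $\Psi=\mu\Phi$ by induction.

(b) Suppose $\Psi$ and $\Pi$ agree in arities below $k$, where $k\ge2$. By Lemma 3, their difference in arity $k$ is zero if $k>n$, and otherwise equals $\Delta=c\operatorname{ad}_v^{k-1}\beta^{(k-1)}$. Again $\Delta$ is a chain map, and $m_1=0$ in $\mathcal S_0$.

Apply the chain map condition to $k-1$ vector fields and a $(k-2)$-form $\alpha$. It gives $c\,\iota_{X_1}\cdots\iota_{X_{k-1}}d\alpha=0$ for all choices, so $c=0$. ∎

In particular, the Bernoulli coefficients in (9) are forced, and for $2\le n<N$ no natural embedding is strict.

Both hypotheses of part (a) are needed. If $N\le n$, then $\omega=0$, and rescaling all forms by a nonzero constant is a natural automorphism of $\mathcal S(M,0)$. If naturality is dropped, then for $n=2$ one may add to $\Phi_2$ any real Lie algebra 2-cocycle of the Hamiltonian vector fields.

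## References

* **[Ban]** R. Bandiera, *Nonabelian higher derived brackets*, J. Pure Appl. Algebra 219 (2015).
* **[Bar]** D. Baraglia, *Leibniz algebroids, twistings and exceptional generalized geometry*, J. Geom. Phys. 62 (2012).
* **[BMNS]** S. Bunk, L. Müller, J. Nuiten, R. J. Szabo, *Symmetries and higher-form connections in derived differential geometry*, arXiv:2602.03441.
* **[C]** B. Collier, *Infinitesimal symmetries of Dixmier–Douady gerbes*, arXiv:1108.1525.
* **[CSX]** Z. Chen, M. Stiénon, P. Xu, *On regular Courant algebroids*, J. Symplectic Geom. 11 (2013).
* **[FMa]** D. Fiorenza, M. Manetti, *$L_\infty$ structures on mapping cones*, Algebra Number Theory 1 (2007).
* **[FMi]** D. Fiorenza, A. M. Miti, *$L_\infty$-morphisms between twisted Courant $r$-Lie algebras and untwisted Courant $(r+1)$-Lie algebroids*, arXiv:2602.14702.
* **[FRS]** D. Fiorenza, C. L. Rogers, U. Schreiber, *$L_\infty$-algebras of local observables from higher prequantum bundles*, Homology Homotopy Appl. 16 (2014); arXiv:1304.6292.
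* **[G]** E. Getzler, *Higher derived brackets*, arXiv:1010.5859.
* **[KMS]** I. Kolář, P. Michor, J. Slovák, *Natural Operations in Differential Geometry*, Springer, 1993.
* **[Mar]** M. Markl, *Natural differential operators and graph complexes*, Differential Geom. Appl. 27 (2009).
* **[MZ]** A. M. Miti, M. Zambon, *Observables on multisymplectic manifolds and higher Courant algebroids*, Commun. Contemp. Math. 27 (2025), 2550006; arXiv:2209.05836.
* **[R1]** C. L. Rogers, *2-plectic geometry, Courant algebroids, and categorified prequantization*, J. Symplectic Geom. 11 (2013).
* **[R2]** C. L. Rogers, *$L_\infty$-algebras from multisymplectic geometry*, Lett. Math. Phys. 100 (2012); arXiv:1005.2230.
* **[Roy]** D. Roytenberg, *On the structure of graded symplectic supermanifolds and Courant algebroids*, Contemp. Math. 315 (2002).
* **[RS]** P. Ritter, C. Sämann, *Automorphisms of strong homotopy Lie algebras of local observables*, arXiv:1507.00972.
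* **[RW]** D. Roytenberg, A. Weinstein, *Courant algebroids and strongly homotopy Lie algebras*, Lett. Math. Phys. 46 (1998).
* **[Z]** M. Zambon, *$L_\infty$-algebras and higher analogues of Dirac structures and Courant algebroids*, J. Symplectic Geom. 10 (2012); arXiv:1003.1004.
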